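\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\chif}{\chi_f}

\begin{document}
\title{A short proof that planar graphs are $9/2$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cranston and Rabern proved, without the 4~Color Theorem, that planar graphs
are 2-fold 9-colorable. We give a much shorter proof, also independent of the
4~Color Theorem. It uses one reduction and one discharging rule, in place of
thirteen separately treated configurations and four rules.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{fractional coloring} of a graph $G$ places nonnegative weights on the
independent sets of $G$ so that the sets through each vertex have total weight
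1. The least possible sum of all the weights is the \emph{fractional chromatic
number} $\chif(G)$. For planar $G$, the 4~Color Theorem gives $\chif(G)\le 4$,
but it is natural to ask what can be proved by elementary means. Hilton, Rado,
and Scott~\cite{HRS} showed in 1973 that $\chif(G)<5$. In 1997, Scheinerman and
Ullman~\cite[p.~75]{SU} asked for a simple proof that $\chif(G)\le\frac92$.

Cranston and Rabern~\cite{CR} answered this question in a stronger form. A
\emph{2-fold 9-coloring} gives each vertex a pair of colors from
$\{1,\ldots,9\}$, with disjoint pairs on the ends of each edge. Putting weight
$\frac12$ on each of the nine color classes turns it into a fractional
coloring. In Section~\ref{proof} we reprove their theorem.

\begin{maintheorem}
If $G$ is planar, then $G$ admits a 2-fold 9-coloring, and hence
$\chif(G)\le\frac92$.
\end{maintheorem}

By taking a largest color class, we recover Albertson's
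theorem~\cite{Albertson} that a planar graph on $n$ vertices has an independent
set of size at least $\frac{2n}9$. Albertson's argument was the starting point
for~\cite{CR}, and also for~\cite{CR13}, where it is recast in terms of
discharging and the bound is raised to $\frac{3n}{13}$. These results on
independent sets do not yield colorings, and the proof in~\cite{CR} is the only
earlier proof of the Main Theorem we know that avoids the 4~Color Theorem.

That proof (we refer to the arXiv version) first shows that a minimal
counterexample has no separating triangle and has minimum degree 5. It then
excludes thirteen configurations, several of which split into subcases because
vertices drawn as distinct may coincide. It ends with four discharging rules.
We keep the first step and the method of reduction, and we simplify the rest
in two ways. First, we use a single discharging rule, under which vertices of
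degree 6 neither send nor receive charge. This makes nine of the thirteen
configurations unnecessary. Second, we treat the remaining four by one
reduction, Lemma~\ref{reduction}. One of the four is needed only in a special
position, where we can choose a copy of it that has no coincident vertices. As
a result, no subcases arise.

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of
$v$ and $d(v)$ for its degree. The terms \emph{$k$-vertex},
\emph{$k^+$-vertex}, and \emph{$k^-$-vertex} refer to vertices of degree
exactly $k$, at least $k$, and at most $k$. We use \emph{$k$-neighbor} and its
variants in the same way.

\section{Two-Fold Coloring of Planar Graphs}
\label{proof}

From now on, \emph{coloring} means 2-fold 9-coloring. Suppose that the Main
Theorem is false, and fix a counterexample $G$ with as few vertices as
possible. Clearly $G$ has at least five vertices. Adding edges cannot make $G$
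colorable, so we take $G$ to be a plane triangulation. We show that three
arrangements of low-degree vertices are absent from $G$, and then contradict
Euler's formula.

\begin{lem}\label{cycle}
For each vertex $v$ of $G$, the set $N(v)$ induces a cycle.
\end{lem}

\begin{proof}
Since $G$ is a triangulation, the neighbors of $v$ form a cycle in their order
around $v$. A chord of this cycle would form with $v$ a triangle $T$ that has
vertices both inside and outside. By minimality, we can color $T$ together
with its inside, and also $T$ together with its outside. Each of these
colorings puts three disjoint pairs on $T$, so after permuting the colors in
one of them they agree on $T$. Together they color $G$, a contradiction.
\end{proof}

We call this cycle the \emph{cycle around $v$}, and we often use without
comment that it has no chords.

\begin{lem}\label{degree}
Each vertex of $G$ has degree at least $5$.
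\end{lem}

\begin{proof}
If $d(v)\le3$, then color $G-v$ by minimality. If $d(v)=4$, then contract the
edges from $v$ to two nonadjacent neighbors and color the resulting graph by
minimality. This gives a coloring of $G-v$ in which those two neighbors have
the same pair. In both cases at most three distinct pairs appear on $N(v)$, so
at least three colors remain for $v$, a contradiction.
\end{proof}

To extend colorings to a star, we use the following fact
from~\cite[Fact~1]{CR}. We prove it by counting pairs.

\begin{fact}\label{star}
Consider a star with at most three leaves. If five colors are available at the
center and three are available at each leaf, then the star can be colored with
pairs of available colors.
\end{fact}

\begin{proof}
The five colors at the center form ten pairs. At most three of these pairs lie
within the three colors at any given leaf. Since $10>3\cdot3$, some pair does
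so for no leaf. Use this pair on the center. Each leaf loses at most one
color, and so keeps two.
\end{proof}

Our reduction deletes a star and, as in Kainen's proof~\cite{Kainen} of the
5~Color Theorem, uses contractions to force repeated colors around it. Let $v$
be a vertex with $5\le d(v)\le7$. A \emph{labeling at $v$} lists its neighbors
as $v_1,\ldots,v_{d(v)}$ in cyclic order, from any start and in either
direction. Given a labeling, let
\[
X=\{v_i : i\text{ is even}\}
\qquad\text{and}\qquad
U=\begin{cases}
\{v_1,v_3\}&\text{if } d(v)\le 6,\\
\{v_1,v_3,v_5\}&\text{if } d(v)=7.
\end{cases}
\]
Both sets are independent, and exactly one neighbor of $v$ lies in neither.

For each $u\in U$, let $P_u$ be the subgraph induced by
$N(u)\setminus(X\cup\{v\})$; see Figure~\ref{fig}. The vertices $u$ and $v$
have exactly two common neighbors, which are next to $v$ on the cycle around
$u$. Both lie in $X$, unless $u=v_1$ and $d(v)$ is odd, in which case only
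$v_2$ does. Thus $P_u$ is an induced path, and its number of vertices is
\begin{equation}\label{size}
|P_u|=\begin{cases}
d(u)-2&\text{if $u=v_1$ and $d(v)$ is odd},\\
d(u)-3&\text{otherwise}.
\end{cases}
\end{equation}
Call the labeling \emph{good} if each $P_u$ has at most three vertices, and no
two of those with exactly three vertices share an end.

\begin{figure}[ht]
\centering
\tikzset{
 vx/.style={circle,draw,fill=white,inner sep=0.4pt,minimum size=14pt,font=\scriptsize},
 xx/.style={vx,fill=black!25},
 sm/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt},
 pp/.style={line width=2pt}}
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\node[vx] (v) at (0,0) {$v$};
\foreach \i/\a/\s in {1/162/vx,2/90/xx,3/18/vx,4/-54/xx,5/234/vx}
 {\node[\s] (v\i) at (\a:1) {$v_{\i}$}; \draw (v)--(v\i);}
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v1);
\node[vx] (a1) at (138:1.9) {$w$};
\node[sm] (a2) at (186:1.9) {};
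\node[sm] (b1) at (48:1.85) {};
\node[sm] (b2) at (18:2) {};
\node[sm] (b3) at (-12:1.85) {};
\draw (v2)--(a1)--(v1)--(a2) (v2)--(b1)--(v3)--(b3)--(v4) (v3)--(b2);
\draw[pp] (a1)--(a2)--(v5) (b1)--(b2)--(b3);
\node at (0,-1.8) {(A)};
\end{scope}
\begin{scope}[xshift=4.8cm]
\node[vx] (v) at (0,0) {$v$};
\foreach \i/\a/\s in {1/150/vx,2/90/xx,3/30/vx,4/-30/xx,5/-90/vx,6/210/xx}
 {\node[\s] (v\i) at (\a:1) {$v_{\i}$}; \draw (v)--(v\i);}
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v1);
\node[sm] (a1) at (122:1.85) {};
\node[sm] (a2) at (150:2) {};
\node[sm] (a3) at (178:1.85) {};
\node[sm] (b1) at (58:1.85) {};
\node[sm] (b2) at (30:2) {};
\node[sm] (b3) at (2:1.85) {};
\draw (v2)--(a1)--(v1)--(a3)--(v6) (v1)--(a2) (a1)--(b1)
      (v2)--(b1)--(v3)--(b3)--(v4) (v3)--(b2);
\draw[pp] (a1)--(a2)--(a3) (b1)--(b2)--(b3);
\node at (0,-1.8) {(B)};
\end{scope}
\begin{scope}[xshift=9.6cm]
\node[vx] (v) at (0,0) {$v$};
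\foreach \i/\a/\s in {1/193/vx,2/141/xx,3/90/vx,4/39/xx,5/-13/vx,6/-64/xx,7/244/vx}
 {\node[\s] (v\i) at (\a:1) {$v_{\i}$}; \draw (v)--(v\i);}
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v1);
\node[sm] (a1) at (175:1.9) {};
\node[sm] (a2) at (211:1.9) {};
\node[sm] (b1) at (108:1.9) {};
\node[sm] (b2) at (72:1.9) {};
\node[sm] (c1) at (5:1.9) {};
\node[sm] (c2) at (-31:1.9) {};
\draw (v2)--(a1)--(v1)--(a2) (v2)--(b1)--(v3)--(b2)--(v4)
      (v4)--(c1)--(v5)--(c2)--(v6);
\draw[pp] (a1)--(a2)--(v7) (b1)--(b2) (c1)--(c2);
\node at (0,-1.8) {(C)};
\end{scope}
\end{tikzpicture}
\caption{The labelings in Lemmas~\ref{five}, \ref{six}, and~\ref{seven}. The
set $X$ is shaded and the paths $P_u$ are bold. In (A), the vertex $v_3$ may
instead have degree~5.}
\label{fig}
\end{figure}

\begin{lem}\label{reduction}
No labeling in $G$ is good.
\end{lem}

\begin{proof}
Suppose that we have a good labeling at $v$, and let $S=\{v\}\cup U$. Whenever
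$|P_u|=3$, let $X_u$ consist of the two ends of $P_u$. The set $X$ and the sets
$X_u$ are independent, pairwise disjoint, and disjoint from $S$. Contract the
connected set $\{v\}\cup X$ to a single vertex, and do the same with each set
$\{u\}\cup X_u$. Delete the other vertices of $U$, and merge parallel edges.
The result is a smaller planar graph, so it has a coloring.

Give each vertex of $G-S$ the pair on its image. We identified no two adjacent
vertices of $G-S$, so this is a coloring of $G-S$. It is constant on $X$ and
on each $X_u$. The colored neighbors of $v$ are the vertices of $X$ and one
other vertex, so at least $9-2\cdot2=5$ colors are available at $v$. The
colored neighbors of each $u\in U$ lie in $X$, which carries one pair, or on
$P_u$, which carries at most two. So at least $9-3\cdot2=3$ colors are
available at $u$. Since $S$ induces a star with at most three leaves,
Fact~\ref{star} extends the coloring to $G$, a contradiction.
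\end{proof}

To prove each of the next three lemmas, it now suffices to find a good
labeling.

\begin{lem}\label{five}
No $5$-vertex of $G$ has two nonadjacent neighbors of which one is a
$5$-vertex and the other a $6^-$-vertex.
\end{lem}

\begin{proof}
Suppose that $v$ does, and label so that these neighbors are $v_1$ and $v_3$,
respectively. By~\eqref{size}, we have $|P_{v_1}|=3$ and $|P_{v_3}|\le3$. One
end of $P_{v_1}$ is $v_5$, which is not adjacent to $v_3$. The other end, $w$,
is adjacent to $v_2$. So $w,v_1,v,v_3$ are consecutive on the cycle around
$v_2$. This cycle has length at least 5, so $w$ is not adjacent to $v_3$
either. Thus neither end of $P_{v_1}$ lies on $P_{v_3}$, and the labeling is
good.
\end{proof}

\begin{lem}\label{six}
Each $5$-vertex of $G$ has at most three $6$-neighbors.
\end{lem}

\begin{proof}
Suppose that a 5-vertex $z$ has four 6-neighbors. They are consecutive around
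$z$; call them $z_1,z_2,z_3,z_4$, in order. We first show that, after possibly
reversing this order, the only common neighbors of $z_1$ and $z_3$ are $z$ and
$z_2$.

Suppose that $z_1$ and $z_3$ have another common neighbor $y$. Note that
$y\ne z_4$, since $z_4$ is not adjacent to $z_1$. The 4-cycle $C=zz_1yz_3$ has
$z_2$ and $z_4$ on opposite sides, so it contains all of their common
neighbors. But $z_1$ is not adjacent to $z_4$. Also $y$ is not adjacent to
$z_2$, for otherwise $C$ would lie in the 6-cycle induced by $N(z_2)$. So the
only common neighbors of $z_4$ and $z_2$ are $z$ and $z_3$, and we reverse the
order.

Now let $v=z_2$, and label so that $(v_1,v_2,v_3)=(z_1,z,z_3)$.
By~\eqref{size}, each of $P_{v_1}$ and $P_{v_3}$ has three vertices. Neither
path contains $v$ or $v_2$, so the paths are disjoint, and the labeling is
good.
\end{proof}

\begin{lem}\label{seven}
No $7$-vertex of $G$ has three pairwise nonadjacent $5$-neighbors.
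\end{lem}

\begin{proof}
Suppose that $v$ does. These neighbors cut the cycle around $v$ into arcs of
lengths 2, 2, and 3, so we can label them $v_1,v_3,v_5$. By~\eqref{size}, we
have $|P_{v_1}|=3$ and $|P_{v_3}|=|P_{v_5}|=2$. So the labeling is good.
\end{proof}

We finish with the discharging argument.

\begin{maintheorem}
If $G$ is planar, then $G$ admits a 2-fold 9-coloring, and hence
$\chif(G)\le\frac92$.
\end{maintheorem}

\begin{proof}
Let $G$ be the counterexample fixed above, and give each vertex $v$ charge
$d(v)-6$. Since $G$ is a triangulation, Euler's formula shows that the charges
sum to $-12$. We move charge by one rule.
\begin{enumerate}
\item[(R)] A $7^+$-vertex sends $\frac12$ to a 5-neighbor whenever its next
neighbor in clockwise order is not a 5-vertex.
\end{enumerate}
Two consecutive neighbors of a vertex cannot both receive charge from it. So
the vertices that receive charge from any one vertex are pairwise nonadjacent.
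We now check that each vertex $v$ ends with nonnegative charge, which is the
desired contradiction. By Lemma~\ref{degree}, we have $d(v)\ge5$.
\medskip

$\mathbf{d(v)\ge8}$: At most $\frac{d(v)}2$ neighbors receive charge from $v$,
so $v$ sends at most $\frac{d(v)}4\le d(v)-6$.
\smallskip

$\mathbf{d(v)=7}$: By Lemma~\ref{seven}, at most two neighbors receive charge
from $v$, so $v$ sends at most $1$.
\smallskip

$\mathbf{d(v)=6}$: The charge of $v$ stays at 0.
\smallskip

$\mathbf{d(v)=5}$: We need two neighbors that send charge to $v$. List the
neighbors counterclockwise as $v_1,\ldots,v_5$, with indices modulo 5. In the
clockwise order around $v_i$, the vertex after $v$ is $v_{i+1}$. So $v_i$ sends
charge to $v$ precisely when $d(v_i)\ge7$ and $d(v_{i+1})\ne5$.

If $v$ has no 5-neighbor, then by Lemma~\ref{six} it has at least two
$7^+$-neighbors, and each sends it charge. Otherwise, since Lemma~\ref{five}
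prevents all five neighbors from being 5-vertices, we can start the list so
that $d(v_1)=5$ and $d(v_5)\ne5$. By Lemma~\ref{five}, both $v_3$ and $v_4$ are
$7^+$-vertices. As neither $v_4$ nor $v_5$ is a 5-vertex, both $v_3$ and $v_4$
send charge to $v$.
\end{proof}

The ninth color is needed only in the last step of Lemma~\ref{reduction}, where
we apply Fact~\ref{star}. Cranston and Rabern~\cite{CR} observed that this step
fails for every ratio below $\frac92$, even for a star with two leaves. So a
better bound would require a different reduction.

\section*{Acknowledgments}

This proof owes its framework to Cranston and Rabern~\cite{CR}, and through
them to Albertson~\cite{Albertson}. Lemmas~\ref{cycle}, \ref{degree},
and~\ref{five} and Fact~\ref{star} come from~\cite{CR}, and Lemmas~\ref{six}
and~\ref{seven} are special cases of lemmas there. In each case that we use,
Lemma~\ref{reduction} makes identifications that also appear in that paper.
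Rule (R) is related to a device in their analysis of $8^+$-vertices, where a
5-neighbor takes over the share of its clockwise successor. What is new here is
the rule itself, the smaller unavoidable set that it yields, the common form of
the reductions, and the choice of center in Lemma~\ref{six}.

\end{document}
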